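\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}

\title[Arens--Michael envelopes of quantum groups]{Arens--Michael envelopes of
quantized enveloping and function algebras and homological epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arens--Michael envelope, homological epimorphism, Drinfeld--Jimbo algebra,
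compact quantum group, flatness, holomorphic reflexivity}

\begin{document}

\begin{abstract}
Let $\fg$ be a complex semisimple Lie algebra and let $q\in\CC^\times$ not be a root of
unity. We prove that the Arens--Michael envelope of the Drinfeld--Jimbo algebra
$U_q(\fg)$ is a homological epimorphism if and only if $|q|=1$. In this case the envelope
consists of the entire series in PBW monomials and is faithfully flat, and every finitely
generated module is dense in a Hilbert space on which $U_q(\fg)$ acts by bounded
operators. We also prove that for every $q>0$ the envelope of the quantized function
algebra of the simply connected group is a homological epimorphism. In both cases the
envelope has homological dimension $\dim\fg$ and is holomorphically reflexive.
\end{abstract}

\maketitle

\section*{Introduction}

Replacing polynomials by entire functions does not change Hochschild cohomology with
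topological coefficients. Taylor \cite{Ta} proposed to examine the same phenomenon for a
noncommutative algebra $A$. The role of entire functions is then played by the
Arens--Michael envelope $\wh A$, which governs the representations of $A$ on Banach
spaces. The question is whether $A\to\wh A$ is a homological epimorphism
(Definition~\ref{d:he}).

For Lie algebras and Lie groups the answer is known. The envelope of $U(\fg)$ is a
homological epimorphism exactly when $\fg$ is solvable. The necessity is due to Taylor in
the semisimple case and to Pirkovskii \cite{Pi2} in general. Aristov \cite{Ar2} deduced
the sufficiency from his decomposition into iterated analytic smash products \cite{Ar1}.
He went on to settle the case of analytic functionals on a connected complex Lie group
\cite{Ar3} and to compute the homological dimensions \cite{Ar4}.

Much less is known for quantum groups, where no such decomposition is available.
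Pirkovskii \cite{Pi3} treated quantum affine spaces and tori, the quantum Weyl algebra and
quantum $2\times2$ matrices. Pedchenko \cite{Pe} described the envelope of
$U_q(\mathfrak{sl}_2)$ for $|q|=1$. Aristov \cite{Ar5} showed that for $|q|\ne1$ the
envelope of $U_q(\fg)$ is a product of matrix algebras. To our knowledge, for $|q|=1$ and
higher rank even the envelope has not been found. (For non-archimedean fields see
\cite{Du}.)

Throughout, $\fg\neq0$ is a complex semisimple Lie algebra, $G$ is the corresponding simply
connected group, and $q\in\CC^\times$ \emph{is not a root of unity}. We answer Taylor's
question for three families of algebras.

(1)~For the Drinfeld--Jimbo algebra $U_q(\fg)$ the envelope is a homological epimorphism
if and only if $|q|=1$ (Theorem~\ref{t:U}). For such $q$ we describe the envelope
explicitly and prove that it is faithfully flat. Moreover, every finitely generated
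$U_q(\fg)$-module can be realized by bounded operators on a Hilbert space. Table~1 in
\cite{Ar5} records that no restriction on Banach space representations was known in this
case, and our result shows that there is none. No Diophantine condition on $q$ is needed.

(2)~For the quantized function algebra $\cR_q(G)$ with $q>0$, that is, for the
$q$-deformations of compact groups, the envelope is always a homological epimorphism
(Theorem~\ref{t:R}). This is a quantum counterpart of Meyer's theorem on groups of
polynomial growth \cite{Me}.

(3)~For quantum nilpotent algebras with unimodular parameters, and for all their quotients,
the envelope is a faithfully flat homological epimorphism (Theorem~\ref{t:CGL}). This
covers quantum matrices of any size and $\cR_q(\mathrm{SL}_n)$ when $|q|=1$.

The two ranges of $q$ need different arguments. For $|q|=1$ we show that multiplication by
a fixed element has a bounded matrix in the PBW basis. (For the positive part of
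$U_q(\fg)$ this is close to the $q$-oscillator realization in \cite{KOY}.) As a result, the
Gr\"obner division algorithm converges, as in Grauert's division theorem \cite{Gr}. For
$q>0$ we use the fact that the square of the braiding approximates the projection onto the
Cartan component with an exponentially small error. Estimates of this nature appear in
\cite{VV} for rank one and are studied in \cite{BGN}. We turn them into a uniformly
bounded homotopy for an associated graded complex and then apply homological perturbation.

The paper is arranged as follows. In \S\,\ref{s:Hopf} the problem is reduced to the trivial
module. The division theorem is proved in \S\,\ref{s:div}, and its hypotheses are verified
in \S\,\ref{s:unim}. The algebras $\cR_q(G)$ are studied in \S\,\ref{s:pos}. The main
theorems, and their applications to homological dimensions and holomorphic duality, are
collected in \S\,\ref{s:main}.

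\section{Completed resolutions over Hopf algebras}
\label{s:Hopf}

In this section we fix the terminology and recall a criterion for Hopf algebras.

All algebras are complex and unital. Let $A$ be a finitely generated algebra. The
submultiplicative seminorms on $A$ determine its \emph{Arens--Michael topology}. The
Hausdorff completion $\wh A$ is the \emph{Arens--Michael envelope}; it is a nuclear
Fr\'echet algebra. When $A$ itself is regarded as a $\ptn$-algebra, it carries the
strongest locally convex topology. For a finitely generated free left module $P$ we put
$\wh P:=\wh A\otimes_AP$.

A complex of locally convex spaces \emph{splits} if it has a continuous linear contracting
homotopy. It is equivalent to require that, for every $i$, the differential have a
continuous linear right inverse defined on the space of $i$-cycles.

\begin{df}\label{d:he}
The homomorphism $A\to\wh A$ is a \emph{homological epimorphism} if for some
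(equivalently, every) projective bimodule resolution $Q_\bullet\to A$ the complex
$\wh A\ptn_AQ_\bullet\ptn_A\wh A\to\wh A\to0$ splits.
\end{df}

In this case $\Ext^n_{\wh A}(X,Y)\cong\Ext^n_A(X,Y)$ for all $\wh A$-$\ptn$-modules $X$ and
$Y$, and likewise for Hochschild homology and cohomology \cite[\S\,1]{Ta}.

If $H$ is a finitely generated Hopf algebra, then its operations extend to $\wh H$ and make
it a Hopf $\ptn$-algebra \cite[Proposition~6.7]{Pi1}. The following criterion is a special
case of one due to Pirkovskii \cite[\S\,3]{Pi1}.

\begin{pr}\label{p:Hopf}
Suppose that the trivial $H$-module has a resolution $P_\bullet\to\CC$ by finitely
generated free left modules such that $\wh P_\bullet\to\CC\to0$ splits. Then $H\to\wh H$
is a homological epimorphism.
\end{pr}
\begin{proof}
Write $P_i=H\otimes W_i$. With the actions
$a(p\otimes h)b=\sum a_{(1)}p\otimes a_{(2)}hb$, the complex $Q_\bullet=P_\bullet\otimes H$
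is a bimodule resolution of $H$. The map
$$
a\otimes w\otimes b\mapsto\sum a_{(1)}\otimes w\otimes a_{(2)}b
$$
is an isomorphism of the free bimodule $H\otimes W_i\otimes H$ onto $Q_i$. Its inverse is
obtained by replacing $a_{(2)}$ with $S(a_{(2)})$. Both maps extend continuously to
$\wh H\ptn W_i\ptn\wh H$. Hence the complex in Definition~\ref{d:he} is isomorphic to
$(\wh P_\bullet\to\CC\to0)\ptn\wh H$, which splits.
\end{proof}

\section{Division in algebras with a bounded PBW basis}
\label{s:div}

This section contains the analytic part of the argument for $|q|=1$.

\subsection*{Bounded PBW algebras}
Put $\Gamma:=\Z_+^n\times\Z^r$. Let $x_1,\ldots,x_{n+r}$ be elements of an algebra $A$, the
last $r$ of them invertible. For $m\in\Gamma$ let $x^m$ be the product of the powers
$x_i^{m_i}$ taken in some fixed order. Assume that these \emph{monomials} form a basis of
$A$. The $x_i$ and the inverses of the last $r$ of them are called \emph{letters}. Assign
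to each letter $y$ a degree $|y|>0$ so that these numbers are linearly independent over
$\mathbb{Q}$. The degree of a word is the sum of the degrees of its letters, and $|m|$ is
the degree of $x^m$.

The function $m\mapsto|m|$ is injective and subadditive, it is additive on each closed
orthant of $\Gamma$, and its sublevel sets are finite. A linear operator $T$ on $A$ is a
\emph{shift operator} if
$$
Tx^m=\sum_{\gamma\in\Sigma}c_\gamma(m)\,x^{m+\gamma}\qquad(m\in\Gamma),
$$
where $\Sigma\subset\Z^{n+r}$ is finite and each function $c_\gamma$ is bounded and vanishes
when $m+\gamma\notin\Gamma$. Shift operators form an algebra.

\begin{df}
We call $A$ a \emph{bounded PBW algebra} if the following conditions hold.

(P1)~For any letters $y,z$ there is $\zeta$ with $|\zeta|=1$ such that $yz-\zeta zy$ is a
linear combination of monomials of degree less than $|y|+|z|$.

(P2)~The right multiplication by every element of $A$ is a shift operator.
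\end{df}

By (P1), an interchange of adjacent letters alters a word by a unimodular factor and by
words of smaller degree. Induction on the degree gives
\begin{equation}\label{e:lead}
x^mx^{m'}\in\zeta x^{m+m'}+\operatorname{span}\{x^k:|k|<|m|+|m'|\},\qquad|\zeta|=1.
\end{equation}
For $t\ge1$ put $\|\sum c_mx^m\|_t:=\sum|c_m|\,t^{|m|}$.

\begin{pr}\label{p:env}
The Arens--Michael topology of a bounded PBW algebra $A$ is determined by the norms
$\|\cdot\|_t$. Hence $z^m\mapsto x^m$ extends to an isomorphism of Fr\'echet spaces
$\cO(\CC^n\times(\CC^\times)^r)\to\wh A$.
\end{pr}
\begin{proof}
A submultiplicative seminorm $p$ is dominated by $\|\cdot\|_t$ as soon as $p(y)\le t^{|y|}$
for all letters $y$. Conversely, shift operators are bounded for $\|\cdot\|_t$. So the
operator norm of the right multiplication by $a$ is a submultiplicative norm on $A$, and it
is at least $\|1\cdot a\|_t=\|a\|_t$.
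\end{proof}

\subsection*{The division theorem}

\begin{thm}\label{t:div}
Let $A$ be a quotient of a bounded PBW algebra. Then $A$ is left Noetherian and its
Arens--Michael topology is Hausdorff. For every morphism of left modules $d\colon A^l\to A^k$
there is a linear map $h\colon A^k\to A^l$, continuous in this topology, such that $dhd=d$.

If $A$ itself is a bounded PBW algebra, then $h$ can be chosen bounded for each
$\|\cdot\|_t$ with $t$ sufficiently large.
\end{thm}
\begin{proof}
Let $A$ be a bounded PBW algebra and $\epsilon_1,\ldots,\epsilon_k$ the standard basis of
$A^k$. Give the monomial $x^m\epsilon_j$ the degree $|m|+\delta_j$, where the
$\delta_j\ge0$ are chosen so that distinct monomials have distinct degrees. Define
$\|\cdot\|_t$ on $A^k$ using these degrees.

Let $N\subset A^k$ be a submodule and $\Lambda$ the set of leading monomials of its non-zero
elements. Apply Dickson's lemma to each orthant of $\Gamma$ and each $j$. We obtain
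$g_1,\ldots,g_s\in N$ with leading coefficients $1$ and the following property. For every
$\mathbf m=x^m\epsilon_j\in\Lambda$ there are $p$ and $m'\in\Gamma$ such that the leading
monomial of $g_p$ is $x^{m-m'}\epsilon_j$ and $|m|=|m'|+|m-m'|$. Fix such $p$ and $m'$ for
each $\mathbf m$. By \eqref{e:lead}, for some $\zeta$ with $|\zeta|=1$,
\begin{equation}\label{e:step}
\zeta x^{m'}g_p=\mathbf m+\text{a combination of monomials of smaller degree}.
\end{equation}
Hence the $g_p$ generate $N$, and $A$ is left Noetherian.

By (P2), the number of terms in \eqref{e:step} and their coefficients are bounded
independently of $\mathbf m$, and their exponents differ from $m$ by vectors from a fixed
finite set. So the drop in degree takes only finitely many values, and it is at least some
$\eta>0$.

Now let $N$ be the range of $d$ and write $g_p=df_p$. Define $Q\colon A^k\to A^l$ by
$Q\mathbf m:=\zeta x^{m'}f_p$ for $\mathbf m\in\Lambda$, and $Q\mathbf m:=0$ for the other
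monomials. By (P2), $Q$ is bounded for every $\|\cdot\|_t$. Let $\Pi$ be the coordinate
projection onto the span of $\Lambda$ and put $T:=\Pi-dQ$. By \eqref{e:step}, $T$ lowers the
degree and its norm with respect to $\|\cdot\|_t$ is at most $Mt^{-\eta}$, with $M$
independent of $t$. Therefore $(1-T)^{-1}=\sum T^i$ is well defined on $A^k$ and is bounded
for all large $t$. Put $h:=Q(1-T)^{-1}$. Since $1-T=(1-\Pi)+dQ$, we have
$$
1-dh=(1-\Pi)(1-T)^{-1}.
$$
For $y\in N$ the element $y-dhy$ lies in $N$ and contains no monomial from $\Lambda$, so it
is zero. Thus $dhd=d$.

Finally, let $A=R/I$, where $R$ is a bounded PBW algebra, and let $\pi\colon R\to A$ be the
quotient map. The Arens--Michael topology of $A$ is the quotient topology. Applying what we
have proved to a morphism $R^s\to R$ with range $I$, we get a continuous projection onto
$I$. So $A$ is Hausdorff and $\pi$ has a continuous linear section $\sigma$. Choose
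$\tilde d\colon R^l\oplus R^{s'}\to R^k$ that lifts $d$ on the first summand and maps the
second onto $I^k$. Take the corresponding $\tilde h$ and put
$h:=\pi\,\mathrm{pr}_1\tilde h\sigma$. If $y$ is in the range of $d$, then $\sigma y$ is in
the range of $\tilde d$, whence $y=\pi\tilde d\tilde h\sigma y=dhy$.
\end{proof}

We say that a left $A$-module is \emph{Hilbertian} if it is a dense submodule of a Hilbert
space on which $A$ acts by bounded operators.

\begin{co}\label{c:flat}
Let $A$ be a quotient of a bounded PBW algebra and $M$ a finitely generated left
$A$-module.

\emph{(A)}~If $P_\bullet\to M$ is a resolution by finitely generated free modules, then
$\wh A\otimes_AM$ is a Fr\'echet space in the quotient topology, and
$\wh P_\bullet\to\wh A\otimes_AM\to0$ splits.

\emph{(B)}~$\wh A$ is a faithfully flat right $A$-module.

\emph{(C)}~$M$ is Hilbertian.
\end{co}
\begin{proof}
(A)~Choose $h_i$ for each $d_i\colon P_i\to P_{i-1}$, $i\ge1$. The map $1-h_id_i$ takes
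values in $\ker d_i=\operatorname{im}d_{i+1}$, and so
$$
(1-d_{i+1}h_{i+1})(1-h_id_i)=0.
$$
By continuity, this identity holds on $\wh P_i$. Hence $z=d_{i+1}h_{i+1}z$ for every cycle
$z\in\wh P_i$. Similarly, $d_1h_1$ is a continuous projection of $\wh P_0$ onto
$d_1\wh P_1$. This proves (A).

(B)~Flatness follows from (A). If $y\in P_0\cap d_1\wh P_1$, then $y=d_1h_1y\in d_1P_1$.
So $M\to\wh A\otimes_AM$ is injective for every finitely generated $M$.

(C)~We may assume that $A$ is a bounded PBW algebra. For large $t$ the subspace
$d_1P_1=\ker(1-d_1h_1)$ of $P_0=A^k$ is closed for $\|\cdot\|_t$. Thus $\|\cdot\|_t$ induces
a norm on $M$. Let $F$ be the free algebra on the letters. Give it the inner product in
which the words are orthogonal and a word of length $\ell$ has norm $\rho^\ell$. Left
multiplications on $F$ are bounded. The $\|\cdot\|_t$-norm of a word grows at most
exponentially in its length. So, by the Cauchy--Schwarz inequality, the map
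$F\to(A,\|\cdot\|_t)$ is bounded for large $\rho$. Hence the seminorm induced on $M$ by
$F^k$ is a norm. It comes from an inner product, and $A$ acts on $M$ by bounded operators.
\end{proof}

\section{PBW bases for unimodular parameters}
\label{s:unim}

Here we show that $U_q(\fg)$ is a bounded PBW algebra when $|q|=1$, and that the same holds
for quantum nilpotent algebras.

\subsection*{Moving powers past an element}
Let $L$ and $R$ be the operators of left and right multiplication by an element $x$ of an
algebra. We call an element $b$ \emph{$x$-tame} if $\prod_{\zeta\in Z}(L-\zeta R)\,b=0$ for
some finite subset $Z$ of the unit circle. It is essential that no factor is repeated. The
$x$-tame elements form a subspace, which does not change on passing to the opposite algebra.

\begin{lm}\label{l:tame}
\emph{(A)}~If $b$ is $x$-tame, then there are finitely many bounded sequences
$c_0,c_1,\ldots$ such that $c_k(n)=0$ for $k>n$, $\sum_kc_k(n)=1$ and
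$$
x^nb=\sum_kc_k(n)\,x^kb\,x^{n-k}\qquad(n\in\Z_+).
$$

\emph{(B)}~In a Noetherian domain, the $x$-tame elements form a subalgebra for each $x\ne0$.
\end{lm}
\begin{proof}
(A)~We may assume that $1\in Z$. Let $\sum_kc_k(n)z^k$ be the remainder of $z^n$ modulo
$\prod_{\zeta\in Z}(z-\zeta)$. It is the Lagrange polynomial with the value $\zeta^n$ at
each $\zeta\in Z$, so its coefficients have the stated properties. After homogenization we
see that $L^n-\sum_kc_k(n)L^kR^{n-k}$ is a multiple of $\prod_\zeta(L-\zeta R)$.

(B)~In the division ring of fractions, $b$ is $x$-tame if and only if it is a finite sum of
eigenvectors of the automorphism $a\mapsto xax^{-1}$ with unimodular eigenvalues.
\end{proof}

\begin{lm}\label{l:chain}
Let $A$ have a basis $\{x_1^{m_1}\cdots x_n^{m_n}:m\in\Z_+^n\}$. Suppose that for every $j$
the span $A_j$ of the monomials in $x_1,\ldots,x_j$ is a subalgebra consisting of $x_j$-tame
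elements. Then the right multiplications on $A$ are shift operators.
\end{lm}
\begin{proof}
We use induction on $n$. Fix $b\in A$ and take the $c_k$ from Lemma~\ref{l:tame} with
$x=x_n$. Write $x_n^kb=\sum_lb_{kl}x_n^l$ with $b_{kl}\in A_{n-1}$. For a monomial
$y\in A_{n-1}$ we have
$$
(yx_n^s)\,b=\sum_{k,l}c_k(s)\,(yb_{kl})\,x_n^{s-k+l}.
$$
The sum is over a finite set independent of $y$ and $s$, and the induction hypothesis
applies to the maps $y\mapsto yb_{kl}$.
\end{proof}

\subsection*{Drinfeld--Jimbo algebras}
We use the conventions of \cite{Ja}. The algebra $U=U_q(\fg)$ has generators $E_i$, $F_i$,
$K_i^{\pm1}$ ($1\le i\le r$), with
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.
$$
Short roots have squared length $2$, and $q_i:=q^{(\alpha_i,\alpha_i)/2}$. We need the
following standard facts \cite[Chapters~4 and~8]{Ja}, \cite[\S\,I.6]{BG}.

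The algebra $U$ is a Noetherian domain with a triangular decomposition $U^-U^0U^+$. A reduced
expression of the longest Weyl group element gives an ordering $\beta_1,\ldots,\beta_N$ of
the positive roots and root vectors $e_1,\ldots,e_N\in U^+$. Each $e_k$ is the image of some
$E_i$ under an automorphism of $U$. Let $f_k$ be the image of $e_k$ under the automorphism
$E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$. The monomials
\begin{equation}\label{e:PBW}
f^aK_\nu e^b:=f_1^{a_1}\cdots f_N^{a_N}\,K_\nu\,e_1^{b_1}\cdots e_N^{b_N},
\end{equation}
where $a,b\in\Z_+^N$ and $\nu$ runs over the root lattice $\Z^r$, form a basis of $U$. For
$i<j$ the Levendorskii--Soibelman relation says that $e_je_i-q^{\pm(\beta_i,\beta_j)}e_ie_j$
is a linear combination of monomials in $e_{i+1},\ldots,e_{j-1}$ of weight $\beta_i+\beta_j$.
(The sign depends only on the conventions.) In particular, the span $U_{[i,j]}$ of the
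monomials in $e_i,\ldots,e_j$ is a subalgebra.

\begin{thm}\label{t:bdd}
If $|q|=1$, then $U_q(\fg)$ with the basis \eqref{e:PBW} is a bounded PBW algebra.
\end{thm}
\begin{proof}
For (P1) we use a real-valued version of the De Concini--Kac filtration \cite{DK}. Put
$$
|K_i^{\pm1}|=1,\qquad|e_k|=|f_k|=M\hgt\beta_k+\theta^k,
$$
where $\theta>2\max_k\hgt\beta_k$. A monomial in the tail of a Levendorskii--Soibelman
relation has fewer than $\theta$ letters, all with indices less than $j$. So its degree is
less than $|e_i|+|e_j|$. The same holds for the $f_k$. The commutator $[e_i,f_j]$ is a
combination of monomials whose root vectors have total height at most
$\hgt\beta_i+\hgt\beta_j-2$. Their degrees are less than $|e_i|+|f_j|$ if $M$ is large. The
$K_i$ commute with all letters up to powers of $q$. Only finitely many strict inequalities
are involved, so a small perturbation makes the degrees linearly independent over
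$\mathbb Q$.

Next we claim that every element of $U$ is $e_k$-tame for every $k$. After applying an
automorphism, we may replace $e_k$ by $x=E_i$. By Lemma~\ref{l:tame}(B), it suffices to
consider the generators. The elements $E_i$, $K_j^{\pm1}$, and $F_j$ with $j\ne i$ commute
with $E_i$ up to powers of $q$. By Gauss's binomial formula, the Serre relation reads
$$
\prod_{k=0}^{-a_{ij}}\bigl(L-q_i^{a_{ij}+2k}R\bigr)E_j=0\qquad(j\ne i).
$$
Since $(L-R)F_i$ is a multiple of $K_i-K_i^{-1}$, we also have
$$
(L-q_i^2R)(L-q_i^{-2}R)(L-R)F_i=0.
$$
In both products the roots are unimodular, and they are distinct because $q$ is not a root
of unity. The claim is proved.

Apply Lemma~\ref{l:chain} to $U_{[i,j]}$ and to its opposite algebra, with the order of the
generators reversed in the second case. We find that both the right and the left
multiplications on $U_{[i,j]}$ are shift operators. By symmetry, the same holds for $U^-$.

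It suffices to check (P2) for the generators. For $E_i$ it has just been proved, and for
$K_i^{\pm1}$ it is clear. Let $F=F_i$. Below $\zeta$ stands for various powers of $q$. We
have
$$
f^aK_\nu e^b\,F=\zeta\,(f^aF)K_\nu e^b+\sum_{j=1}^Nf^aK_\nu\,y_j\,[e_j^{b_j},F]\,z_j,
$$
where $y_j:=e_1^{b_1}\cdots e_{j-1}^{b_{j-1}}$ and
$z_j:=e_{j+1}^{b_{j+1}}\cdots e_N^{b_N}$. The first term is given by a shift operator.
Apply Lemma~\ref{l:tame}(A) to $x=e_j$ and the element $F$. Since $\sum_kc_k(n)=1$, we get
$$
[e_j^n,F]=\sum_kc_k(n)\,[e_j^k,F]\,e_j^{n-k}.
$$
Each of the finitely many elements $[e_j^k,F]$ lies in $U^0U^+$. So it is a finite sum of
products $K_\mu u'u''$ with $u'\in U_{[1,j-1]}$ and $u''\in U_{[j,N]}$, where
$U_{[1,0]}:=\CC$. Such a product contributes
$$
\zeta\,c_k(b_j)\,f^aK_{\nu+\mu}\,(y_ju')\,(u''e_j^{b_j-k}z_j).
$$
The two brackets are given by shift operators on $U_{[1,j-1]}$ and $U_{[j,N]}$. The product
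of a monomial in the first algebra and a monomial in the second is again a basis monomial.
This proves (P2).
\end{proof}

\subsection*{Quantum nilpotent algebras}
By a \emph{unimodular quantum nilpotent algebra} we mean an iterated Ore extension
$$
\CC[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]
$$
with the following properties. The automorphism $\sigma_j$ multiplies each $x_i$, $i<j$, by a
unimodular scalar. The $\sigma_j$-derivation $\delta_j$ is locally nilpotent. Finally,
$\sigma_j\delta_j=\kappa_j\delta_j\sigma_j$, where $|\kappa_j|=1$ and $\kappa_j$ is not a
root of unity. The CGL extensions with unimodular parameters are of this form, including
quantum matrices with $|q|=1$.

\begin{pr}\label{p:CGL}
Every unimodular quantum nilpotent algebra is a bounded PBW algebra.
\end{pr}
\begin{proof}
Condition (P1) holds if the degrees $|x_j|$ increase fast enough. Let $b$ be a monomial in
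$x_1,\ldots,x_{j-1}$, so that $\sigma_jb=\zeta b$ with $|\zeta|=1$. Then
$\sigma_j\delta_j^kb=\kappa_j^k\zeta\,\delta_j^kb$. Hence for $x=x_j$ and large $d$,
$$
\prod_{k=0}^{d-1}(L-\kappa_j^k\zeta R)\,b=\delta_j^db=0.
$$
Thus $b$ is $x_j$-tame, and so is every $bx_j^s$. Now apply Lemma~\ref{l:chain}.
\end{proof}

\section{Quantized function algebras for positive parameters}
\label{s:pos}

In this section $q>0$ and $q_0:=\min(q,q^{-1})<1$. We show that $A:=\cR_q(G)$ satisfies the
hypothesis of Proposition~\ref{p:Hopf}. The results of \S\S\,\ref{s:div}--\ref{s:unim} are
not used.

\subsection*{The envelope}
For the facts on representations and braidings recalled below see \cite[Chapter~2]{NT} and
\cite[Chapter~8]{KS}. Let $\mathsf P_+$ be the set of dominant weights
$\lambda=\sum\lambda_i\varpi_i$, and put $|\lambda|:=\langle\lambda,2\rho^\vee\rangle\in\Z_+$.
Let $V_\lambda$ be the simple unitary $U_q(\fg)$-module of type~$1$ with unit highest weight
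vector $v_\lambda$. Adjoints of intertwiners are intertwiners, and the isotypic components of
a tensor product are mutually orthogonal.

We have $A=\bigoplus_\lambda A_\lambda$, where $A_\lambda:=\End V_\lambda$ and
$x\in A_\lambda$ is the functional $u\mapsto\operatorname{Tr}(xu)$ on $U_q(\fg)$. For
$x\in A_\lambda$ and $y\in A_\mu$ the product is
$$
xy=\sum_k\iota_k^*(x\otimes y)\iota_k,
$$
where the isometries $\iota_k\colon V_{\nu_k}\to V_\lambda\otimes V_\mu$ form an orthogonal
decomposition into simple modules. Let $\|\cdot\|$ be the trace norm on each $A_\lambda$, and
put $\|a\|_t:=\sum_\lambda t^{|\lambda|}\|a_\lambda\|$ for $t\ge1$. These are Beurling--Fourier
norms; cf.\ \cite{FL}.

\begin{pr}\label{p:envR}
The Arens--Michael topology of $A$ is determined by the norms $\|\cdot\|_t$.
\end{pr}
\begin{proof}
These norms are submultiplicative, since $|\nu_k|\le|\lambda|+|\mu|$ and passing to the
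diagonal blocks does not increase the trace norm. Conversely, let
$n:=\sum\lambda_i\le|\lambda|$ and take an isometric intertwiner
$\iota\colon V_\lambda\to\bigotimes_iV_{\varpi_i}^{\otimes\lambda_i}$. An element
$x\in A_\lambda$ defines the same functional as $\iota x\iota^*$. So it is a combination, with
coefficients of modulus at most $\|x\|$, of at most $(\max_i\dim V_{\varpi_i})^{2n}$ products
of $n$ matrix units from the $A_{\varpi_i}$. Hence every submultiplicative seminorm is
dominated by some $\|\cdot\|_t$.
\end{proof}

\subsection*{The Cartan product}
Let $\iota_{\lambda,\mu}\colon V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ be the isometric
intertwiner that sends $v_{\lambda+\mu}$ to $v_\lambda\otimes v_\mu$. We repeatedly use the
following consequence of multiplicity one.

\smallskip
\noindent($*$)~\emph{An intertwiner
$V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^k}\to V_{\lambda^1+\cdots+\lambda^k}$ is
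determined by its value on the tensor product of the highest weight vectors.}
\smallskip

Filter $A$ by $|\lambda|$. The associated graded algebra $C$ is the same vector space with
the product
$$
x\circ y:=\iota_{\lambda,\mu}^*(x\otimes y)\iota_{\lambda,\mu}\qquad(x\in A_\lambda,\ y\in A_\mu).
$$
It is graded by $\mathsf P_+$, it is generated by the $A_{\varpi_i}$, and
$\|x\circ y\|\le\|x\|\,\|y\|$.

Put $c(\lambda):=(\lambda,\lambda+2\rho)$. Of the two mutually inverse standard braidings,
choose the one whose square acts on the $V_\nu$-isotypic component of $V_\lambda\otimes V_\mu$
as $q_0^{c(\lambda)+c(\mu)-c(\nu)}$ (Drinfeld's formula). Multiplying it by
$q_0^{(\lambda,\mu)}$, we obtain invertible intertwiners
$\tau_{\lambda,\mu}\colon V_\lambda\otimes V_\mu\to V_\mu\otimes V_\lambda$ such that
$\tau_{\lambda,\mu}(v_\lambda\otimes v_\mu)=v_\mu\otimes v_\lambda$ and
\begin{equation}\label{e:Dr}
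\tau_{\mu,\lambda}\tau_{\lambda,\mu}=q_0^{c(\lambda+\mu)-c(\nu)}
\quad\text{on the $V_\nu$-isotypic component.}
\end{equation}
The normalizing factor is a bicharacter. So the hexagon identities and the naturality with
respect to the maps $\iota^*_{\lambda,\mu}$ remain valid for $\tau$.

The next lemma is proved in the same way as the Noetherian property of $A$ in
\cite[\S\,I.8]{BG}.

\begin{lm}\label{l:Noeth}
The algebra $C$ is Noetherian.
\end{lm}
\begin{proof}
Choose orthonormal weight bases of the $V_{\varpi_i}$. The corresponding matrix units generate
$C$. Define the height of a matrix unit as the sum of the values of $\rho^\vee$ on the weights
of its two indices. The braiding is the flip composed with an operator that is triangular with
respect to weights. So for two generators $x,y$,
$$
\tau(x\otimes y)\tau^*=\kappa\,y\otimes x+\sum\kappa'\,y'\otimes x',\qquad\kappa\ne0,
$$
where $x',y'$ are generators and the height of $y'$ differs from that of $y$, always in the
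same direction. By ($*$), $\iota^*_{\mu,\lambda}\tau_{\lambda,\mu}=\iota^*_{\lambda,\mu}$, and
hence $x\circ y=\kappa\,y\circ x+\sum\kappa'\,y'\circ x'$. Listing the generators $u_1,u_2,\ldots$
by height in the appropriate direction, we get
$$
u_i\circ u_j\in\CC^\times u_j\circ u_i+\operatorname{span}\{u_s\circ u_l:s<j\}\qquad(j<i).
$$
An algebra with finitely many generators satisfying such relations is Noetherian
\cite[Proposition~I.8.17]{BG}.
\end{proof}

\subsection*{An almost linear splitting}
Fix $j$ and put $\varpi:=\varpi_j$. Consider the finitely generated free left $C$-module
$$
B:=C\otimes A_\varpi=\bigoplus_\lambda\End(V_\lambda\otimes V_\varpi),
$$
in which the summand indexed by $\lambda$ has degree $\lambda+\varpi$ and carries the trace
norm. For $z\in\End(V_\lambda\otimes V_\varpi)$ and $y\in A_\mu$ put
$$
z\cdot y:=\Phi(z\otimes y)\Phi^*,\qquad\text{where}\quad
\Phi:=(\iota^*_{\lambda,\mu}\otimes1)(1\otimes\tau_{\varpi,\mu}).
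$$
By the hexagon identity and naturality, this is a right action of $C$. It commutes with the
left action because $\circ$ is associative. Define
$$
\pi(z):=\iota^*_{\lambda,\varpi}\,z\,\iota_{\lambda,\varpi},\qquad
s(x):=\iota_{\lambda,\varpi}\,x\,\iota^*_{\lambda,\varpi}\quad(x\in A_{\lambda+\varpi}).
$$
By ($*$), $\pi\colon B\to C$ is a bimodule morphism. The map $s$ is isometric and $\pi s=1$.
The following estimate says that $s$ is almost a morphism of right modules.

\begin{lm}\label{l:key}
For every $\mu$ there is a constant $M_\mu$ such that
$$
\|s(x)\cdot y-s(x\circ y)\|\le M_\mu\,q_0^{\lambda_j}\,\|x\|\,\|y\|
$$
for all $\lambda\in\mathsf P_+$, $x\in A_{\lambda+\varpi}$ and $y\in A_\mu$.
\end{lm}
\begin{proof}
Let $\Theta_\lambda:=\tau_{\varpi,\lambda}\tau_{\lambda,\varpi}$, and let $p_\lambda$ be the
orthogonal projection of $V_\lambda\otimes V_\varpi$ onto $V_{\lambda+\varpi}$. If $V_\nu$ is
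any other component, then $\nu-\lambda$ is a weight of $V_\varpi$ different from $\varpi$. So
$\beta:=\lambda+\varpi-\nu$ is a sum of simple roots that includes $\alpha_j$, and
$$
c(\lambda+\varpi)-c(\nu)=(\beta,\lambda+\varpi+\nu+2\rho)\ge(\alpha_j,\lambda)\ge\lambda_j.
$$
By \eqref{e:Dr} and the orthogonality of the isotypic components,
\begin{equation}\label{e:gap}
\Theta_\lambda\iota_{\lambda,\varpi}=\iota_{\lambda,\varpi},\qquad
\|(1-p_\lambda)\Theta_\lambda\|\le q_0^{\lambda_j}.
\end{equation}
(For intertwiners we use the operator norm.)

Put $D:=\Phi(\iota_{\lambda,\varpi}\otimes1)$ and
$D_0:=\iota_{\lambda+\mu,\varpi}\iota^*_{\lambda+\varpi,\mu}$. Then
$$
s(x)\cdot y=D(x\otimes y)D^*,\qquad s(x\circ y)=D_0(x\otimes y)D_0^*,
$$
and $D_0=p_{\lambda+\mu}D$ by ($*$). Since $\|D_0\|\le\|D\|\le\|\tau_{\varpi,\mu}\|$, it
suffices to estimate $\|(1-p_{\lambda+\mu})D\|$.

The hexagon identities and naturality give
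$$
\Theta_{\lambda+\mu}(\iota^*_{\lambda,\mu}\otimes1)=(\iota^*_{\lambda,\mu}\otimes1)
(1\otimes\tau_{\varpi,\mu})(\Theta_\lambda\otimes1)(1\otimes\tau_{\mu,\varpi}).
$$
Put $\Psi:=(\iota^*_{\lambda,\mu}\otimes1)(1\otimes\tau_{\mu,\varpi}^{-1})$. Then
$\Theta_{\lambda+\mu}\Psi=\Phi(\Theta_\lambda\otimes1)$. By the first part of \eqref{e:gap},
$D=\Theta_{\lambda+\mu}\Psi(\iota_{\lambda,\varpi}\otimes1)$. By the second part,
$$
\|(1-p_{\lambda+\mu})D\|\le q_0^{\lambda_j}\,\|\tau_{\mu,\varpi}^{-1}\|.\qedhere
$$
\end{proof}

\subsection*{Contraction of a resolution}
By Lemma~\ref{l:Noeth}, the $C$-module $\CC=C/\bigoplus_{\lambda\ne0}A_\lambda$ has a
$\mathsf P_+$-graded free resolution $(P_\bullet,d_0)$ with $P_i=C\otimes W_i$, where
$\dim W_i<\infty$ and $W_0=\CC$. Put $P_{-1}:=\CC$. Fix homogeneous bases of the $W_i$, and
norm $P_i$ by the sum of the trace norms of all components. Define the norm on $B\otimes W_i$
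in the same way.

A morphism of finitely generated free left $C$-modules is a matrix of right multiplications,
so it is bounded. This applies to $B\otimes W_i$ too: the trace norm on
$A_\lambda\otimes A_\varpi$ is equivalent, uniformly in $\lambda$, to the sum of the trace
norms of the blocks.

\begin{pr}\label{p:almost}
For every $i\ge0$ there are bounded degree-preserving linear maps $h\colon P_i\to P_{i+1}$ and
$h'\colon P_{i-1}\to P_i$ such that $\|1-d_0h-h'd_0\|\le1/2$ on $P_i$.
\end{pr}
\begin{proof}
Fix $j$ and let $B$, $\pi$, $s$ be as above. The complex
$B\otimes_CP_\bullet=B\otimes W_\bullet$ (in non-negative degrees) consists of finitely
generated free left $C$-modules. Denote its differential by $d_B$. The map $\pi$ induces a
chain map from this complex to the resolution $P_\bullet$, and its composition with the
augmentation is zero. By the comparison theorem, $\pi=d_0k+kd_B$ for some degree-preserving
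$C$-module morphisms $k\colon B\otimes W_l\to P_{l+1}$. Each of them is bounded.

Consider the components of degree $\kappa\in\mathsf P_+$. If $\kappa_j$ is large enough, then
$s$ is defined on $(P_i)_\kappa$ and $(P_{i-1})_\kappa$. On $(P_i)_\kappa$ we then have
$$
1=\pi s=d_0(ks)+(ks)d_0+k(d_Bs-sd_0);
$$
for $i=0$ only the first term is present. Both $d_B$ and $d_0$ are given by the right action of
the same fixed matrix over $C$. By Lemma~\ref{l:key}, the last term has norm
$O(q_0^{\kappa_j})$, uniformly in the other coordinates of $\kappa$.

So there is $n$ such that, whenever $\kappa_j>n$ for some $j$, we can take the corresponding
maps $ks$ as $h$ and $h'$ in degree $\kappa$. Their norms are bounded independently of
$\kappa$. In each of the finitely many remaining degrees, the complex is exact with
finite-dimensional terms, and we use any contracting homotopy.
\end{proof}

\begin{thm}\label{t:res}
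The trivial $\cR_q(G)$-module has a resolution by finitely generated free left modules whose
completion splits.
\end{thm}
\begin{proof}
Regard $P_\bullet$ as $\Z_+$-graded by means of $|\cdot|$. A free graded resolution of the
associated graded module lifts to a free filtered resolution \cite[\S\,7.6]{MR}. So there is a
resolution $(A\otimes W_\bullet,d)$ of the trivial $A$-module whose associated graded complex
is $(P_\bullet,d_0)$. Identify $A\otimes W_i$ with $P_i$ as a vector space. Then
$d=d_0+\delta$, where $\delta$ strictly lowers the degree. Both $d$ and $d_0$ are bounded, so
$\delta$ is bounded. (For the augmentation this follows from
$\varepsilon(x)=\operatorname{Tr}x$.)

Define $\|\cdot\|_t$ on $P_i$ by giving the component of degree $n$ the weight $t^n$. By
Proposition~\ref{p:envR}, the completion with respect to these norms is $\wh A\otimes W_i$.
With respect to $\|\cdot\|_t$, the norm of $\delta$ is $O(1/t)$, while degree-preserving maps
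have the same norm for all $t$.

Fix $i$ and take $h$, $h'$ from Proposition~\ref{p:almost}. The operator
$$
T:=1-dh-h'd=(1-d_0h-h'd_0)-\delta h-h'\delta
$$
has norm at most $3/4$ for all large $t$. Hence $\sum T^l$ converges to a continuous operator
on $\wh A\otimes W_i$. On the closed subspace of cycles $T=1-dh$, so $T$ preserves this
subspace. For a cycle $z$ we obtain
$$
dh\sum_lT^lz=(1-T)\sum_lT^lz=z.
$$
Thus $d$ has a continuous linear right inverse on the $i$-cycles for every $i\ge0$. The same is
obvious for $i=-1$.
\end{proof}

\section{Homological epimorphisms and their applications}
\label{s:main}

We now assemble the main results.

\subsection*{The main theorems}
We need one more known fact. Let $H$ be $U_q(\fg)$ or $\cR_q(G)$, and put $d:=\dim\fg$. Then
$H$ is Noetherian of global dimension $d$, and $\Ext^d_H(\CC,H)$ is one-dimensional; see
\cite[\S\,6]{BZ} and \cite{GZ}. Let $\chi$ be the character by which $H$ acts on this space.
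The functor $\Ext_H^d(\CC,-)$ is right exact, so
\begin{equation}\label{e:top}
\Ext^d_H(\CC,\CC_\chi)\cong\Ext^d_H(\CC,H)\otimes_H\CC_\chi\ne0.
\end{equation}
Note that $\CC_\chi$, being finite dimensional, is an $\wh H$-module.

\begin{thm}\label{t:U}
Let $U=U_q(\fg)$, where $q$ is not a root of unity. The following are equivalent.

\emph{(A)}~$|q|=1$.

\emph{(B)}~$U\to\wh U$ is a homological epimorphism.

\emph{(C)}~$\wh U$ is a flat right $U$-module.

\emph{(D)}~Every finitely generated left $U$-module is Hilbertian.

\noindent If these conditions hold, then $\wh U$ is faithfully flat on both sides, and the
basis \eqref{e:PBW} determines an isomorphism of Fr\'echet spaces
$$
\cO\bigl(\CC^N\times(\CC^\times)^r\times\CC^N\bigr)\cong\wh U.
$$
\end{thm}
\begin{proof}
Let $|q|=1$. By Theorem~\ref{t:bdd}, $U$ is a bounded PBW algebra. Proposition~\ref{p:env}
gives the description of $\wh U$. Corollary~\ref{c:flat} gives (D) and the faithful flatness on
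the right, and the antipode transfers the latter to the left. The space $\wh U\otimes_U\CC$ is
Hausdorff and contains a dense one-dimensional subspace, so it equals $\CC$. Hence (B) follows
from Corollary~\ref{c:flat}(A) and Proposition~\ref{p:Hopf}.

Let $|q|\ne1$. By \cite[\S\,1]{Ar5}, every homomorphism from $U$ to a Banach algebra has
finite-dimensional range, and $\wh U=\prod_V\End V$, where $V$ runs over the finite-dimensional
simple modules. So (D) fails for the module $U$. The element $K_1-1$ is not a zero divisor in
$U$, but it annihilates the factor of $\wh U$ that corresponds to the trivial module. So (C)
fails. Finally, $\CC$ is a projective $\wh U$-module, whence
$\Ext^d_{\wh U}(\CC,\CC_\chi)=0$. By \eqref{e:top}, (B) fails.
\end{proof}

\begin{thm}\label{t:R}
For every $q>0$, $q\neq1$, the Arens--Michael envelope of $\cR_q(G)$ is a homological
epimorphism.
\end{thm}
\begin{proof}
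Combine Theorem~\ref{t:res} and Proposition~\ref{p:Hopf}.
\end{proof}

\begin{thm}\label{t:CGL}
Let $A$ be a quotient of a unimodular quantum nilpotent algebra. Then $A\to\wh A$ is a
homological epimorphism, $\wh A$ is faithfully flat on both sides, and all finitely generated
$A$-modules are Hilbertian. In particular, this holds for $\cR_q(\mathrm{SL}_n)$ when $|q|=1$.
\end{thm}
\begin{proof}
The opposite of $R[x;\sigma,\delta]$ is $R^{\mathrm{op}}[x;\sigma^{-1},-\delta\sigma^{-1}]$. So
the class of unimodular quantum nilpotent algebras is closed under taking opposites, and it is
clearly closed under tensor products. By Proposition~\ref{p:CGL}, Corollary~\ref{c:flat}
applies to $A$, $A^{\mathrm{op}}$ and $A\otimes A^{\mathrm{op}}$. This gives the assertions on
flatness and on modules.

The envelope of $A\otimes A^{\mathrm{op}}$ is $\wh A\ptn\wh A^{\,\mathrm{op}}$
\cite[\S\,6]{Pi1}. Apply Corollary~\ref{c:flat}(A) to a resolution $Q_\bullet\to A$ by finitely
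generated free bimodules. We get a split complex
$\wh A\ptn_AQ_\bullet\ptn_A\wh A\to\wh A\ptn_A\wh A\to0$. Its last term is $\wh A$, because $A$
is dense in $\wh A$.
\end{proof}

\subsection*{Homological dimensions and duality}
In the next two corollaries, $H$ is either $U_q(\fg)$ with $|q|=1$ or $\cR_q(G)$ with $q>0$.

\begin{co}
The global dimension and the bidimension of the Fr\'echet algebra $\wh H$ are equal to
$\dim\fg$.
\end{co}
\begin{proof}
The trivial module has a projective resolution of length $d=\dim\fg$. As in
Proposition~\ref{p:Hopf}, it gives a projective bimodule resolution of $H$ of length $d$. By
Theorems~\ref{t:U} and~\ref{t:R}, the completion of the latter is a projective resolution of
$\wh H$. So both dimensions are at most $d$. By the same theorems and \eqref{e:top},
$\Ext^d_{\wh H}(\CC,\CC_\chi)\ne0$.
\end{proof}

The \emph{holomorphic dual} $\mathcal H^\bullet$ of a nuclear Fr\'echet Arens--Michael Hopf
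algebra $\mathcal H$ is the envelope of its strong dual $\mathcal H'$. One calls $\mathcal H$
\emph{holomorphically reflexive} if $\mathcal H^\bullet$ is a Fr\'echet space and the canonical
map $\mathcal H^{\bullet\bullet}\to\mathcal H$ is a topological isomorphism. This duality is
due to Akbarov \cite{Ak}; we use the formulation in \cite{Ar6}.

\begin{co}
The Hopf algebra $\wh H$ is holomorphically reflexive.
\end{co}
\begin{proof}
Take the basis \eqref{e:PBW} or the basis of matrix units, respectively. By
Propositions~\ref{p:env} and~\ref{p:envR}, $\wh H{}'$ is the space of sequences of at most
exponential growth. Each of its elements is the sum of its expansion in the coordinate
functionals. We claim that a continuous submultiplicative seminorm $p$ on $\wh H{}'$ vanishes
on all but finitely many of these functionals.

For $\cR_q(G)$ let $\zeta_\lambda$ be the functional equal to $\varepsilon$ on $A_\lambda$ and
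to zero on the other summands. For $U_q(\fg)$ let $\zeta_\mu$ be the coordinate functional of
$K_\mu$. In both cases these are idempotents, and their series converges to $\varepsilon$. An
idempotent has seminorm $0$ or at least $1$, so $p$ vanishes on almost all of them.

In the first case, a coordinate functional $\varphi$ of $A_\lambda$ satisfies
$\varphi=\zeta_\lambda\varphi$. In the second, let $\varphi$ correspond to $f^aK_\nu e^b$, and
let $-\alpha$ and $\beta$ be the weights of $f^a$ and $e^b$. The formulas for $\Delta$ give
$\varphi=\zeta_{\nu+\beta}\,\varphi\,\zeta_{\nu-\alpha}$. Only finitely many monomials have
given values of $\nu+\beta$ and $\nu-\alpha$. The claim follows.

Thus $p$ is continuous in the topology of pointwise convergence on $H$. This topology is itself
determined by submultiplicative seminorms, since $H$ is a union of finite-dimensional
subcoalgebras. Hence $\wh H^\bullet$ is the full linear dual of $H$, which is a Fr\'echet
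space. Its strong dual is $H$ with the strongest locally convex topology, and so
$\wh H^{\bullet\bullet}=\wh H$.
\end{proof}

We finish with an example and two remarks on the limits of these results.

\begin{exm}
For the three-dimensional Heisenberg Lie algebra, the envelope is
$(\mathfrak A_1\mathbin{\wh\#}\cO(\CC))\mathbin{\wh\#}\cO(\CC)$ \cite[\S\,6]{Ar1}. Here
$\mathfrak A_1$ consists of the formal series $\sum a_nx^n$ with
$\sum|a_n|\,t^n/n!<\infty$ for all $t>0$; it reflects the distortion of the centre. The quantum
analogue is the subalgebra $U^+$ of $U_q(\mathfrak{sl}_3)$. For $|q|=1$ its envelope is
isomorphic to $\cO(\CC^3)$ as a Fr\'echet space, by Proposition~\ref{p:env} and the proof of
Theorem~\ref{t:bdd}. So the factor $\mathfrak A_1$ is replaced by $\cO(\CC)$ after
quantization.
\end{exm}

\begin{rem}
Condition (D) of Theorem~\ref{t:U} has no counterpart in Theorem~\ref{t:R}. Indeed, Lee and
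Voigt \cite{LV} proved that, for $0<q<1$, some primitive ideals of $\cR_q(G)$ are not kernels
of representations by bounded operators on a Hilbert space.
\end{rem}

\begin{rem}
For $U_q(\fg)$ our answer covers every $q$ that is not a root of unity. For $\cR_q(G)$ two
cases remain open. The first is $|q|\ne1$ with $q$ not positive, since \S\,\ref{s:pos} relies
on the unitary structure. The second is $|q|=1$ with $G$ not of type $A$, where we do not know
whether $\cR_q(G)$ is a quotient of a bounded PBW algebra.
\end{rem}

\end{document}
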